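# Independence of the Couplings of the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no system of algebraic relations between the 17 dimensionless couplings of the Standard Model is preserved by the renormalization group at or near their measured values. The number and degree of the relations are arbitrary, they may receive radiative corrections, and the result holds in every mass-independent scheme. Single relations are classified over the whole parameter space: only the familiar symmetry limits survive. The proof uses the two-loop beta functions with three generations and full quark mixing.

## 1 Introduction

The Introduction poses the problem and states two theorems. Section 2 collects the facts about invariant varieties that we need. The theorems are proved in Sect. 3 by examining three Landau poles in turn. Section 4 applies them to the measured couplings and to several empirical mass formulae. The scope of the result is summarized in the Conclusions.

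### 1.1 Are there hidden relations in the Standard Model?

Arbuzov [1] counts 18 parameters in the Standard Model (SM) without neutrino masses and suggests that many of them are not independent. As a hint he quotes the coincidence
$$M_H^2+M_W^2+M_Z^2+m_t^2\simeq v^2, \tag{1}$$
noticed earlier in [2].

A relation enforced by an exact symmetry is preserved by the renormalization group (RG) [3,4]. Stable relations can also exist without an ordinary symmetry, as in the reduction of couplings [5] and in the two-Higgs-doublet model [6]. Listing the symmetries of the SM therefore does not settle the question.

The earlier results known to us concern special families of relations. Complete reduction of the SM to one coupling fails [7]. At one loop there are exact algebraic invariants, and hence stable relations through the measured point [8]. At two loops only approximate invariants were obtained [9]. Computer searches, applied to supersymmetric models, test monomial and polynomial ansätze [10]. Individual mass formulae have been checked against the running, for example in [11]. Here we treat all algebraic relations at once.

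### 1.2 The couplings and their running

Let $x_1=g'^2$, $x_2=g^2$, $x_3=g_s^2$, and let $\lambda$ be the coefficient of $(\Phi^\dagger\Phi)^2$. The Hermitian squares of the Yukawa matrices are $Y_u=U$, $Y_d=D$ and $Y_e=\mathrm{diag}(l_1,l_2,l_3)$. These couplings form a point $c\in\mathbb C^{25}$. Flavour rotations conjugate $U$ and $D$ simultaneously and leave 17 physical parameters.

The eighteenth parameter, $m^2$, is the only dimensionful one. A relation that does not contain the scale $\mu$ is homogeneous in $m^2$, so for $m^2\ne0$ it constrains $c$ alone.

With $t=\ln\mu/16\pi^2$, the RG flow is the vector field $X=X_1+\epsilon X_2+\dots$, where $\epsilon=1/16\pi^2$ is treated as a formal loop-counting parameter. At one loop [12,13],
$$\begin{aligned}
X_1x_i&=2b_ix_i^2,\qquad b=(\tfrac{41}6,-\tfrac{19}6,-7),\\
X_1U&=2(T-G_u)U+3U^2-\tfrac32\{U,D\},\\
X_1D&=2(T-G_d)D+3D^2-\tfrac32\{U,D\},\\
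X_1l_i&=2(T-G_e)l_i+3l_i^2,\\
X_1\lambda&=24\lambda^2+(4T+\rho)\lambda+\tfrac38(x_1^2+2x_1x_2+3x_2^2)-2H.
\end{aligned}\tag{2}$$
Here $\rho=-3x_1-9x_2$, $L=\sum l_i$, $T=3\,\mathrm{Tr}(U+D)+L$ and $H=3\,\mathrm{Tr}(U^2+D^2)+\sum l_i^2$. The coefficients of $G_f=\sum_i G_{fi}x_i$ are $(\frac{17}{12},\frac94,8)$, $(\frac5{12},\frac94,8)$ and $(\frac{15}4,\frac94,0)$ for $f=u,d,e$.

The two-loop field is homogeneous and cubic. We need only the following $\overline{\rm MS}$ terms [12,13]:
$$\begin{aligned}
X_2x_i&=2x_i^2\Big(\sum_jb_{ij}x_j-n_i\mathrm{Tr}\,U+\text{multiples of }\mathrm{Tr}\,D,\ L\Big),\\
X_2Y_f&=12\lambda^2Y_f-24\lambda Y_f^2+2k_fx_1x_2Y_f+\dots,\\
X_2l_i&=l_i(S_0+S_1l_i+3l_i^2).
\end{aligned}\tag{3}$$
The dots stand for other gauge monomials times $Y_f$, and for $\lambda$-independent terms of higher degree in the $Y$'s. The polynomials $S_0,S_1$ are the same for all $i$. The constants are
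$$b_{11}=\tfrac{199}{18},\quad b_{12}=\tfrac92,\quad b_{21}=\tfrac32,\quad b_{31}=\tfrac{11}6,\quad n=(\tfrac{17}6,\tfrac32,2),\quad k=(-\tfrac34,-\tfrac94,\tfrac94).$$

By (2), the field $X_1$ conserves
$$\sigma_j=\frac1{2b_1x_1}-\frac1{2b_jx_j}\quad(j=2,3),\qquad \chi=\frac{1/l_1-1/l_2}{1/l_1-1/l_3}. \tag{4}$$
We also define
$$\Delta=x_1x_2x_3\,\det U\,\det D\,\det[U,D]\,\prod_il_i\prod_{i<j}(l_i-l_j). \tag{5}$$
Each factor $P$ of $\Delta$ divides $X_1P$. The same is true of the discriminant $\mathrm{disc}(DU)$, because the eigenvalues of $DU$ run at a common rate. For the quark factors see [8,14].

### 1.3 Stable relations

A *relation* is a flavour-invariant series $F=F_0+\epsilon F_1+\dots$ with coefficients in $\mathbb C[c][1/Q]$. Here $Q$ is any fixed non-zero invariant polynomial. The terms $F_1,F_2,\dots$ allow for radiative corrections.

A *stable system* is an ideal $I\subset\mathbb C[c][1/Q][[\epsilon]]$, generated by relations, such that

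- $XI\subset I$;
- $\epsilon F\in I$ implies $F\in I$.

The second condition says that all consequences of the relations are included. The leading terms $F_0$ of the elements of $I$ form an ideal $I_0$. The closure of its zero set is the *leading variety*, the locus where the system holds at lowest order.

A change of scheme $c\to c+\epsilon f(c)+\dots$, with polynomial coefficients, maps stable systems to stable systems and keeps $I_0$ fixed. We may therefore work in $\overline{\rm MS}$.

Call a real point $c$ *admissible* if

1. $x_i>0$, the $Y_f$ are positive definite, and $\Delta\neq0$;
2. $\sigma_2/\sigma_3\ne\xi_*$, where $\xi_*=5264/4731\approx1.11$;
3. under the flow (2), the $Y_f$ stay bounded up to the hypercharge Landau pole.

There is no condition on $\lambda$. Section 4 shows that the measured point and a neighbourhood of it are admissible.

**Theorem 1.** *The leading variety of a non-zero stable system contains no admissible point.*

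**Theorem 2.** *Every codimension-one component of the leading variety of a stable system lies in $\Delta=0$.*

The factors of $\Delta$ describe a decoupled gauge field, a massless fermion, CP conservation, or two degenerate leptons. These are the standard symmetry-protected limits, so Theorem 2 is a complete list of single stable relations.

## 2 Brief notes on invariant varieties

Fix a stable system and an irreducible component $V$ of its leading variety. Let $\mathfrak p\subset\mathcal P=\mathbb C[c]$ be the prime ideal of $V$. A vector field is *tangent* to a variety if it preserves its ideal. Tangent fields are closed under brackets and under multiplication by functions.

In a Noetherian ring containing $\mathbb Q$, a derivation that preserves an ideal also preserves its minimal primes [15]. Hence $X_1$ and the flavour rotations are tangent to $V$.

We study the projective closure $\bar V$ near stationary points at infinity, a method familiar from the theory of polynomial vector fields [16]. These points are algebraic tools only. Nothing is assumed about physics at strong coupling.

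Near such a point $p$, take a dominant coupling $c_0$ and the coordinates $h=1/c_0$, $y=hc$. With $\ln c_0$ as time, the flow becomes $v_0+\epsilon v_1+\dots$, where
$$\omega=X_1\ln c_0,\qquad v_0=X_1/\omega,\qquad v_1=\big(X_2-(X_2\ln c_0)\,v_0\big)/\omega. \tag{6}$$
We assume that $h\omega\ne0$ at $p$, and that $v_0$ is linear and diagonal in suitable formal coordinates $(h,\bar y)$.

A series $f$ has *weight* $w$ if $v_0f=-wf$. In particular $h$ has weight 1. A vector field has weight $w$ if it raises weights by $w$.

A $v_0$-invariant ideal of formal series contains the weight components of its elements and is generated by them [17]. Consequently, if a vector field preserves such an ideal, so does each of its weight components.

The *branches* of $V$ at $p$ are the minimal primes of the ideal of $\bar V$ in $\mathbb C[[h,\bar y]]$. Each has the dimension of $V$. A polynomial vanishes on a branch only if it vanishes on $V$.

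**Lemma 1.** *The weight-zero part $N$ of $v_1$ is tangent to every branch of $V$ at $p$.*

*Proof.* For $F\in I$ put $\varphi(F_0)=F_1 \bmod I_0$. This is well defined, because $F_0=0$ implies $F/\epsilon\in I$. It is also linear over functions. The order-$\epsilon$ term of $XF\in I$ gives
$$X_2j=\varphi(X_1j)-X_1\varphi(j)\pmod{I_0},\qquad j\in I_0. \tag{7}$$

Localize at $\mathfrak p$ and put $\mathfrak q=I_0\mathcal P_{\mathfrak p}\cap\mathcal P$. This ideal is $\mathfrak p$-primary and $X_1$-invariant. The denominators of $\varphi$ form the ideal
$$\mathfrak a=\{m\in\mathcal P:\ m\varphi(\mathfrak q)\subset\mathcal P/\mathfrak q\},$$
which is not contained in $\mathfrak p$. It is $X_1$-invariant, since (7) gives
$$(X_1m)\varphi(j)=X_1(m\varphi(j))-m\varphi(X_1j)+mX_2j.$$

The ring $\mathcal O=\mathbb C[[h,\bar y]][1/h]$ is flat over $\mathcal P$, so $\varphi$ and (7) extend to $\mathfrak q\mathcal O$. Take $j\in\mathfrak q\mathcal O$ of weight $w$ and $m\in\mathfrak a\mathcal O$ of weight $w'$. Multiplying (7) by $m/\omega$ gives
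$$m\,v_1j=-(v_0+w+w')\big(m\varphi(j)\big)\pmod{\mathfrak q\mathcal O}.$$
The right side has no component of weight $w+w'$. Hence $mNj\in\mathfrak q\mathcal O$.

So $mN$ preserves $\mathfrak q\mathcal O$, and therefore every branch. For a given branch we can choose $m$ that does not vanish on it. ∎

## 3 Exclusion of stable relations

In each chart at infinity, the letters $U,D,l_i,Y_f$ denote the couplings multiplied by $h$.

### 3.1 The hypercharge pole

Take $c_0=x_1$, $y_j=x_j/x_1$ and $r=\lambda/x_1$. Then
$$\tfrac{41}3\,v_0r=24r^2-\tfrac{50}3r+\tfrac38+(\tfrac34-9r)y_2+\tfrac98y_2^2+4Tr-2H. \tag{8}$$
Let $\ell$ be the affine line on which all coordinates except $r$ vanish. The zeros of $v_0$ on $\ell$ are two points $p_\pm$, located at $r_0=(25\pm4\sqrt{34})/72$.

**Lemma 2.** *If $\bar V$ meets $\ell$, it contains $p_+$ or $p_-$. This happens whenever $V$ contains an admissible point.*

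*Proof.* The set $\bar V\cap\ell$ is $v_0$-invariant. So it is either all of $\ell$ or a set of zeros of $v_0$.

Follow the one-loop trajectory of an admissible point of $V$. The coupling $\lambda$ obeys a Riccati equation, so it continues meromorphically and the trajectory stays in $V$. At the hypercharge pole, $h$, $y_j$ and $Y_f$ tend to zero. If $1/r$ also tended to zero, then by (8) its derivative with respect to $\ln x_1$ would tend to $-72/41$, which is impossible. Hence $r$ has a finite accumulation point. ∎

At $p_\pm$ the linear part of $v_0$ gives weight 1 to $h,y_2,y_3$, and weight $\nu_f=1+G_{f1}/b_1$ to $Y_f$:
$$(\nu_u,\nu_d,\nu_e)=(1+\tfrac{17}{82},\ 1+\tfrac5{82},\ 1+\tfrac{45}{82}). \tag{9}$$
These weights lie in $[1,2)$, and the corresponding equations do not contain $r$. The remaining weight, $\mp8\sqrt{34}/41$, is irrational.

So no resonant term occurs, and Poincaré's formal linearization applies. It gives unique gauge–Yukawa coordinates $\bar y=y+O(y^2)$, which are flavour covariant and independent of $h$ and $r$. A further coordinate $z=r-r_0+\dots$ replaces $r$. In particular,
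$$\bar y_j=\frac{y_j}{1-b_jy_j/b_1},\qquad \sigma_j=-\frac{h}{2b_j\bar y_j}. \tag{10}$$
By (8), the coefficient of $\bar y_2$ in $r$ is $r_1=(9r_0-\frac34)/(48r_0-3)$.

We now compute $N$. We have $Nh=0$, and the components $hN\bar y$ have weights in $[2,3)$, so they are quadratic. No sum of two of the numbers $17,5,45$ equals one of them. Therefore $hN\bar Y_f$ contains only the products $\bar y_j\bar Y_f$.

To find these terms we may work to first order in the Yukawa couplings, where
$$(v_0+\epsilon v_1)Y_f=\left[-1+\frac{-G_{f1}-G_{f2}y_2-G_{f3}y_3+\epsilon x_1(6r^2+k_fy_2+\dots)}{b_1+\epsilon x_1(b_{11}+b_{12}y_2+b_{13}y_3)}\right]Y_f+O(\epsilon^2).$$
Put $\kappa=b_{11}/b_1=199/123$. The same expansion for the gauge couplings gives $b_1hv_1y_j=(b_{j1}-\kappa b_j)y_j^2+O(y^3)$. This is quadratic, so the gauge-dependent factor relating $\bar Y_f$ to $Y_f$ does not contribute. We obtain
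$$b_1hN\bar y_j=a_j\bar y_j^2,\qquad b_1hN\bar Y_f=(\alpha_f\bar y_2+\alpha_f'\bar y_3)\bar Y_f, \tag{11}$$
with
$$a_j=b_{j1}-\kappa b_j,\qquad \alpha_f=k_f+\frac{G_{f1}b_{12}}{b_1}+\kappa G_{f2}+12r_0r_1.$$
The constants $\alpha'_f$ will not matter.

We have $a_2=6.623\ldots$ and $b_3a_2/(b_2a_3)=\xi_*$. The term $12r_0r_1$ is about $1.46$ at $p_+$ and $0.08$ at $p_-$. At both points, therefore,
$$(\alpha_u,\alpha_d,\alpha_e)<(5.3,\ 3.2,\ 9.9)<(7.9,\ 7.0,\ 10.2)<a_2(\nu_u,\nu_d,\nu_e) \tag{12}$$
componentwise.

### 3.2 The Higgs self-coupling is free

**Lemma 3.** *Suppose that $\bar V$ contains $p=p_+$ or $p_-$, and that none of $x_2$, $x_3$, $\sigma_2-\xi_*\sigma_3$ vanishes identically on $V$. Then $V$ is invariant under shifts of $\lambda$. It has a branch $\mathcal V\times\mathbb C_z$ at $p$, where $\mathcal V$ is an irreducible weighted cone in the variables $(h,\bar y)$ that contains the $\bar y_2$-axis.*

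*Proof.* The weight of $z$ is irrational. So a series of definite weight is a power of $z$ times a weighted homogeneous polynomial in $(h,\bar y)$. Each branch is a prime ideal generated by such series. It therefore has the form $\mathcal V\times\mathbb C_z$ or $\mathcal V\times\{z=0\}$.

By Lemma 1, the flow of (11) preserves $\mathcal V$. Start at a general point of $\mathcal V$. By (10) and the hypotheses, $a_2\bar y_2$ and $a_3\bar y_3$ are non-zero and different there. So $\bar y_2$ blows up at a complex time at which $h$ and $\bar y_3$ stay finite, and $\bar Y_f=O(|\bar y_2|^{\alpha_f/a_2})$.

Now rescale with the weights so that $\bar y_2=1$. By (12), all other coordinates tend to zero. Hence $\mathcal V$ contains the $\bar y_2$-axis.

On this axis, with $z=0$, the original coordinates satisfy $h=y_3=Y_f=0$ and $r=r(y_2)$. Here $r(y_2)$ is the unique formal solution of (8) with $T=H=0$ and $r(0)=r_0$. Its coefficients are real.

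We claim that this series is transcendental. Otherwise it would converge and define a real algebraic solution of the flow without Yukawa couplings. Continue that solution towards the infrared pole of $x_2$, where $y_2\to+\infty$. The ratio $\eta=\lambda/x_2$ satisfies
$$\frac{d\eta}{dt}=x_2\Big[24\eta^2-\Big(\frac83+\frac3{y_2}\Big)\eta+\frac98+\frac3{4y_2}+\frac3{8y_2^2}\Big].$$
The limiting discriminant is $\frac{64}9-108<0$, and $\int x_2\,dt$ diverges. Thus $\arctan\eta$ winds without bound and $\eta$ has infinitely many poles. An algebraic function has finitely many, which proves the claim.

It follows that $\bar V$ contains the whole $(y_2,r)$-plane. This plane does not lie in $z=0$, so some branch is $\mathcal V\times\mathbb C_z$. The field $\partial_z$ is a unit times $\partial_r$ and is tangent to this branch. Hence $\partial_\lambda$ preserves $\mathfrak p$. ∎

### 3.3 The pole of the Higgs self-coupling

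Write vector fields on the Yukawa couplings as $(\delta U,\delta D,\delta Y_e)$. Let $E=(U,D,Y_e)$ and
$$\begin{aligned}
Z_u&=(U^2,0,0),&A_u&=6\,\mathrm{Tr}U\cdot E+3Z_u-\tfrac32(0,\{U,D\},0),\\
Z_d&=(0,D^2,0),&A_d&=6\,\mathrm{Tr}D\cdot E+3Z_d-\tfrac32(\{U,D\},0,0),\\
Z_e&=(0,0,Y_e^2),&A_e&=2L\cdot E+3Z_e.
\end{aligned}$$
Put $Z=\sum Z_f$ and $A=\sum A_f$. The gauge–Yukawa part of $X_1$ is $X'=X_0+A$, where $X_0$ preserves the Yukawa degree.

**Lemma 4.** *If $V$ is invariant under shifts of $\lambda$, then the field*
$$R=(4T+\rho)E+48Z-A \tag{13}$$
*is tangent to $V$.*

*Proof.* Take $c_0=\lambda$ and the point $y=0$. The ideal of $\bar V$ there is a homogeneous prime ideal in $(h,y)$. From (2), (3) and (6),
$$v_0y=-y+\tfrac1{24}X'(y)+O(y^3),$$
$$hv_1y=\tfrac12E-\tfrac1{48}(4T+\rho)E-Z+\mathrm{const}\cdot X'+O(y^3).$$
All weights equal 1, and the linearizing coordinates are $\bar y=y+X'(y)/24+O(y^3)$.

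In these coordinates, $E/2$ acquires the quadratic term $[E,X']/48=A/48$. Hence $hN=-R/48+\mathrm{const}\cdot X'$, up to terms of higher order in $y$.

Since the ideal is homogeneous, this lowest-order part preserves it. Finally, $X'$ is tangent to $V$ because $X_1$ and $\partial_\lambda$ are. ∎

### 3.4 Quark masses and mixing

The functions $\sigma_2,\sigma_3,\chi$, together with $x_1,l_1,l_2,U,D,\lambda$, are birational coordinates on $\mathbb C^{25}$. Call $V$ a *cylinder* if it is not contained in $\Delta=0$ and is the closure of $\Sigma\times\mathbb C^{22}$, for some variety $\Sigma$ in the space of $(\sigma_2,\sigma_3,\chi)$.

**Lemma 5.** *Assume the hypotheses of Lemma 3, and suppose that $\Delta\cdot\mathrm{disc}(DU)$ does not vanish identically on $V$. Then $V$ is a cylinder.*

*Proof. Step 1: splitting $R$.* Write $R=\rho E+\sum C_f$, where $C_f=4T_fE+48Z_f-A_f$ and $T_f$ is the contribution of $Y_f$ to $T$.

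At $p$, the linearization has the form
$$\hat Y_f=Y_f/\phi_f,\qquad \bar Y=\hat Y+\sum_f\psi_fA_f(\hat Y)+O(\hat Y^3).$$
Put $\gamma_f=(G_{f2}y_2+G_{f3}y_3)/b_1$. The series $\phi_f$ and $\psi_f$ in $y_2,y_3$ are fixed by
$$v_0\ln\phi_f=-\gamma_f,\qquad \phi_f(0)=1,\qquad (\nu_f-v_0)\psi_f=\phi_f/2b_1.$$
To first order,
$$\phi_f=1+\gamma_f+\dots,\qquad 2b_1\psi_f=\frac1{\nu_f}+\frac{\gamma_f}{1+\nu_f}+\dots$$

With all fields now written in the barred coordinates,
$$hR=-3(1+3y_2)E+\sum_f\phi_f\Big[C_f-3(1+3y_2)\frac{\psi_f}{\phi_f}A_f\Big]+O(\bar Y^3). \tag{14}$$
This field is tangent to $\mathcal V$ by Lemma 4. Its weight-zero part is $-3E$, so $E$ is tangent too. We may therefore split (14) by Yukawa degree.

The three terms of the sum have weights in the distinct classes $\nu_f+\mathbb Z$. So each square bracket is tangent separately. Its two lowest weight components are $C_f+\mathrm{const}\cdot A_f$ and a non-zero constant multiple of
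$$\Big(3\bar y_2-\frac{\gamma_f(\bar y)}{1+\nu_f}\Big)A_f.$$
Since $G_{f2}/b_1=27/82$, the prefactor is not identically zero on the $\bar y_2$-axis, which lies in $\mathcal V$. Hence $A_f$, $C_f$ and $Z_f$ are all tangent to $\mathcal V$.

*Step 2: a general point of $\mathcal V$.* Let $P$ be $\mathrm{disc}(DU)$ or a Yukawa factor of $\Delta$. The ideal $(P(y))$ is $v_0$-invariant, so it contains the lowest weight component $P(\bar y)$. Thus $P(\bar y)$ is a unit times $P(y)$, and it is non-zero at a general point of $\mathcal V$.

In the same way, $\chi(\bar y)/\chi(y)$ is a conserved unit with constant term 1, so it equals 1. From now on we drop the bars.

*Step 3: the quark directions.* Step 1 gives the tangent fields $(\delta U,\delta D)=(U^2,0)$, $(0,D^2)$, $(\{U,D\},0)$ and $(0,\{U,D\})$. Combining them with the flavour rotations generated by $D$ and $U$, we also get $(DU,0)$ and $(0,DU)$.

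Use $U$ and $K=DU$ as coordinates. The fields $(U^2,-DU)$, $(DU,-D^2)$ and $(0,DU)$ become
$$(\delta U,\delta K)=(U^2,0),\qquad(K,0),\qquad(0,KU). \tag{15}$$
For fields with $\delta K=0$, labelled by $\delta U$, the Lie brackets are
$$[K^n,U^2]_{\rm Lie}=\{K^n,U\},\quad [K,\{K^n,U\}]_{\rm Lie}=2K^{n+1},\quad [\{K^n,U\},U^2]_{\rm Lie}=2UK^nU.$$
By induction, all of these are tangent for $n\geq1$.

At a general point we may take $K$ diagonal, with distinct non-zero entries. Its positive powers then span the diagonal matrix units $e_i$. Including the diagonal flavour rotations, the tangent space contains
$$\delta U=e_i,\quad e_iU,\quad Ue_i,\quad Ue_iU,\qquad\delta K=0.$$

These matrices span all $\delta U$. To see this, let $W$ be orthogonal to them under the trace pairing. Then the matrix with entries $U_{ij}W_{ji}$ has zero diagonal, zero row sums and zero column sums. Its entries are therefore some number $\tau$ in the positions $12,23,31$, and $-\tau$ in the transposed positions.

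The condition $(UWU)_{11}=0$ reduces to
$$U_{12}W_{23}U_{31}+U_{13}W_{32}U_{21}=0. \tag{16}$$
Multiplying by $U_{23}U_{32}$ gives
$$\tau\,(U_{12}U_{23}U_{31}-U_{13}U_{32}U_{21})=0.$$
The bracket is a factor of $\det[U,K]=\det[U,D]\det U\neq0$. Hence $\tau=0$.

One of the two cyclic products is non-zero, say the first. Then $W_{21}=W_{32}=W_{13}=0$, and (16) with its cyclic images gives $W=0$.

Next, the bracket of $(K^n,0)$ with $(0,KU)$ has $\delta K=K^{n+1}$. These fields supply all diagonal $\delta K$, and flavour rotations supply the off-diagonal ones. So all 18 quark directions are tangent.

*Step 4: counting.* The fields $E$ and $Z_e$ add two independent lepton directions, and $v_0$ adds one direction that moves $h$. These 21 directions fill the kernel of $d(\sigma_2,\sigma_3,\chi)$ in the 24-dimensional space of $(h,\bar y)$.

Let $\Sigma$ be the closure of the image of $V$ under $(\sigma_2,\sigma_3,\chi)$. Then $\dim V=\dim\mathcal V+1=\dim\Sigma+22$. So $V$ is the cylinder over $\Sigma$. ∎

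### 3.5 The top quark pole

**Lemma 6.** *If $V$ is a cylinder, then $V=\mathbb C^{25}$.*

*Proof.* A cylinder places no condition on $U$ or $\lambda$. So $\bar V$ contains the point at infinity where only $U=\mathrm{diag}(0,0,u)$ and $\lambda=ru$ are large, with $r=(\sqrt{65}-1)/16$. This value solves $24r^2+3r-6=0$, so the point is stationary.

Near it write
$$U=e^\theta\begin{pmatrix}U_0&0\\0&u\end{pmatrix}e^{-\theta},\qquad D=e^\theta\begin{pmatrix}D_0&D'\\D''&d\end{pmatrix}e^{-\theta},$$
with $\theta$ block off-diagonal, and take $c_0=u$. Equations (2) give these weights:

| Variables | $\theta$ | $U_0,\ D_0,\ l_i$ | $D',\ D''$ | $d$ | $h,\ hx_i$ |
|---|---|---|---|---|---|
| Weight | $0$ | $1/3$ | $1/2$ | $2/3$ | $1$ |

In the equation for each variable, every term other than the diagonal linear one has strictly larger weight:

- The rate $v_0\theta$ is linear in $D'$ and $D''$. The rotation terms it induces in the other equations have weight at least $5/6$.
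- The other nonlinear terms have weight at least $2/3$.
- In the equation for $d$, each of those terms contains $d$ or $D''D'$.
- The equation for $hx_i$ is divisible by $hx_i$.

The weight in the $r$-direction is $-\sqrt{65}/3$, which is irrational. The $r$-equation does not contain $\theta$, and no other equation contains $r$. So $v_0$ can be linearized weight by weight, and each tabulated variable changes only by terms of higher weight.

Put $q=\mathrm{Tr}(U_0+D_0)$ and $B=l_1(l_2-l_3)$. The last line of (3) gives $X_2\ln\chi=3B$ in the unscaled couplings. In the chart, up to weight $1/3$,
$$h\omega=9+6q+2L,\qquad v_0\ln B=\frac{12+12q+7L}{9+6q+2L}-2=-\frac23+\frac49q+\frac{13}{27}L.$$
Hence $B=\bar B\,(1-\frac43\bar q-\frac{13}9\bar L+\dots)$, where $\bar B=\bar l_1(\bar l_2-\bar l_3)$. It follows that
$$v_1\ln\chi=\frac{\bar B}{3h}\Big(1-2\bar q-\frac53\bar L+\dots\Big).$$
Taking weight-zero parts, and using the first line of (3) for the $\sigma_j$, we find
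$$N\ln\chi=-\frac{\bar B\,(6\bar q+5\bar L)}{9h},\qquad N(\sigma_2,\sigma_3)=\frac19\Big(\frac{17}{41}+\frac9{19},\ \frac{17}{41}+\frac27\Big). \tag{17}$$

Let the polynomial $P(\sigma_2,\sigma_3,\chi)$ vanish on $\Sigma$. By Lemma 1, $NP$ vanishes on each branch.

The field $\partial/\partial(U_0)_{11}$ is tangent to $V$ and annihilates $\sigma_j$ and $\chi$. The same holds for its component of weight $-1/3$, which acts on the tabulated variables as $\partial/\partial(\bar U_0)_{11}$. Applying this component to $NP$ shows that $\chi\bar B\,\partial_\chi P$ vanishes on the branch. Since $\Delta\not\equiv0$ on $V$, we get $\partial_\chi P=0$ on $\Sigma$.

Thus $\partial_\chi$ is tangent to $\Sigma$, and so is the constant vector in (17).

In particular, neither $\sigma_2$ nor $\sigma_3$ vanishes identically on $\Sigma$. Letting $x_1\to\infty$ at fixed $\sigma_j$ then shows that $\bar V$ contains $p_\pm$. At those points $v_1\chi$ has only positive weights, so $N\chi=0$. By (10) and (11),
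$$N(\sigma_2,\sigma_3)=-\frac1{2b_1}\Big(\kappa+\frac9{19},\ \kappa+\frac{11}{42}\Big). \tag{18}$$

The ratio of the two components is $5264/4731$ in (18) and $4844/3819$ in (17). These differ, so $\Sigma$ is invariant under three independent translations. Hence $\Sigma=\mathbb C^3$. ∎

### 3.6 Proofs of the theorems

*Proof of Theorem 1.* Let $V$ be a component through an admissible point. At that point $DU$ is diagonalizable, because $U$ and $D$ are positive definite. Its eigenvalues are distinct, because $\det[U,DU]\ne0$.

Lemmas 2, 3, 5 and 6 now give $V=\mathbb C^{25}$, that is, $I_0=0$. Then $I=\epsilon I$, and so $I=0$. ∎

*Proof of Theorem 2.* Suppose that $V=\{P=0\}$, where $P$ is irreducible and does not divide $\Delta$. Then $X_1P=\Lambda P$. Comparing the highest and lowest degrees shows that $\Lambda$ is a linear form.

If $P$ depends only on the $x_i$, then $X_1$-invariance makes $V$ a cylinder, contrary to Lemma 6. In the other two cases we first show that $\bar V$ meets $\ell$.

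(a) Suppose that $P$ has degree $n\ge1$ in $\lambda$. Then the coefficient of $\lambda$ in $\Lambda$ is $24n$. Restrict the top homogeneous part of $P$ to the invariant $(x_1,\lambda)$-plane. The restriction satisfies the same equation, so it is zero or has degree $n$ in $\lambda$. Either way it has a zero on $\ell$.

(b) Suppose that $P$ is independent of $\lambda$ but depends on the Yukawa couplings. Expand $P=P_0+P_1+\dots$ by Yukawa degree, and assume that $P_0\ne0$.

By Lemma 4, $RP=\Lambda'P$. Since $R$ vanishes at $Y=0$, the form $\Lambda'$ is linear in the $Y_f$. The terms of Yukawa degree one give $P_1/P_0=\Lambda'/\rho$.

The terms of degree zero and one in $X_1P=\Lambda P$ show that $X_0(P_1/P_0)$ is a polynomial. But $\rho$ does not divide $X_0\rho=-41x_1^2+57x_2^2$. So $X_0(\Lambda'/\rho)$ has a double pole unless $\Lambda'=0$.

Hence $RP=0$. This gives $m\rho P_m=0$ for the first non-zero $P_m$ with $m\ge1$, a contradiction. Therefore $P_0=0$, and $\bar V$ contains $\ell$.

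In both cases Lemmas 2 and 3 apply, and so does the derivation of (15). If $P$ divided $\mathrm{disc}(DU)$, then $\mathcal V$ would be a hypersurface defined by a condition on $K$ alone. This is impossible, because the tangent vectors $\delta K=KU$ span all directions as $U$ varies.

Lemmas 5 and 6 therefore give $V=\mathbb C^{25}$, which is a contradiction. ∎

## 4 Phenomenology

### 4.1 The measured point

Condition 3 of admissibility follows from a simple inequality. In this section let $q=\mathrm{Tr}(U+D)$. The flow (2) preserves positivity and gives
$$\dot q\le q\,(9q+2L-16x_3),\qquad \dot L\le L\,(6q+5L).$$
Put $f(t)=(1+14x_3(0)t)^{-8/7}$ and $M=\max\{q/(fq(0)),\ L/L(0)\}$. Then $M(0)=1$ and
$$\dot M\le M^2\big(9q(0)f+5L(0)\big).$$
Integrate up to the pole at $t=3/(41x_1(0))$. The function $M$ stays bounded provided that the initial values satisfy
$$\frac{9q}{2x_3}\left[1-\Big(1+\frac{42x_3}{41x_1}\Big)^{-1/7}\right]+\frac{15L}{41x_1}<1. \tag{19}$$

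At $\mu=m_t$ the couplings are approximately $g'=0.358$, $g=0.648$, $g_s=1.167$ and $y_t=0.937$ [18], while $L\approx10^{-4}$. The left side of (19) is then about $0.86$, and $\sigma_2/\sigma_3\approx1.52$.

The observed masses and CP violation give $\Delta\ne0$. All these conditions are open, and their margins exceed the experimental errors. So Theorem 1 applies throughout the experimentally allowed region.

### 4.2 Empirical relations

At tree level, the following formulae say that $y_t^2$ equals a function $u_*$ of the other couplings:

| Formula | $u_*$ |
|---|---|
| Eq. (1) | $2-4\lambda-x_2-x_1/2$ |
| $m_t^2=2M_H^2$ [1] | $8\lambda$ |
| $2m_t^2=v^2$ [1] | $1$ |
| Veltman condition [19] | $\lambda+(x_1+3x_2)/8$ |
| $M_H^2=M_Zm_t$ [11] | $32\lambda^2/(x_1+x_2)$ |

Each gives the flavour-invariant relation $\det(U-u_*)=0$. One might try to stabilize such a formula by adding radiative corrections, changing the scheme, or imposing further relations among the light fermions and mixing angles. Theorem 1 excludes every combination of these algebraic repairs at admissible points.

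Harrison, Krishnan and Scott [8] proposed that the eigenvalues of $UD$ form a geometric progression. This relation is exactly stable at one loop. By Theorem 2, no rational correction keeps it stable at higher orders. Their invariants also show that both theorems would be false for the one-loop flow alone.

## 5 Conclusions

The dimensionless couplings of the SM are independent in a precise sense:

- At and near the measured point they obey no RG-stable algebraic relation, either alone or as part of a larger system.
- Over the whole parameter space, the only single stable relations are the symmetry limits in (5).
- The obstruction appears at two loops and does not depend on the scheme.

The theorems do not cover:

- conditions imposed at one particular scale, including numerical relations between pole masses;
- transcendental relations, or the infinite series in ratios of couplings used in partial reduction [7];
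- systems of several relations that hold only at non-admissible points;
- models with additional fields or with neutrino masses.

If a coincidence such as (1) has an explanation, it is therefore not a scale-independent algebraic constraint on the SM Lagrangian.
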